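\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\CC{\mathbb C}\def\HH{\mathbb H}
\def\cT{\mathcal T}\def\cC{\mathcal C}\def\cR{\mathcal R}\def\cV{\mathcal V}\def\sP{\mathscr P}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Mean field equations, grafting and convexity]{Mean field equations, grafting\\ and the maximal number of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $8\pi(n-1)<\rho<8\pi n$ the mean field equation
$\triangle u+e^u=\rho\,\delta_0$ on a flat torus has Leray--Schauder degree $n$.
At the midpoint of this interval Chai, Lin and Wang showed that there are at most $n$ solutions.
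We treat the whole interval and all tori. The number of solutions is at most $2n+O(\log^2n)$,
and the hexagonal torus has at least $2n-O(1)$ solutions when $\rho$ is close to the left endpoint.
Thus the maximal number of solutions is asymptotic to twice the degree.
If $\rho-8\pi(n-1)$ is larger than a fixed negative power of $n$, the upper bound drops to $n+O(\log^2 n)$.
The proof rests on a convex potential for the family of Lam\'e equations on a fixed torus.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{}
How many solutions can the singular Liouville equation
\begin{equation}\label{mfe}
\triangle u+e^u=\rho\,\delta_0\qquad\text{on } E_\tau=\CC/(\ZZ+\ZZ\tau)
\end{equation}
have? Let $N(\rho,\tau)$ be their number. It is also the number of conformal metrics of curvature one on $E_\tau$ with a single cone point, at $0$, of angle $2\pi+\rho/2$. We consider the non-critical parameters, and write
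\[
\rho=8\pi\eta,\qquad \eta=n-1+t,\qquad n\in\ZZ_{>0},\quad 0<t<1 .
\]

\subsubsection{}
The Leray--Schauder degree of \eqref{mfe} is $n$ \cite{CL}. For $n=1$ the solution is unique \cite{LW}, so we assume $n\ge2$ from now on. In two situations the degree is known to control the number of solutions.

\medbreak\noindent
{\bf Theorem A.} (Chai--Lin--Wang \cite[Cor.\,3.5.1]{CLW})
\emph{If $t=\frac12$, then $N(\rho,\tau)\le n$. Equality fails for only finitely many isomorphism classes of tori.}

\medbreak\noindent
{\bf Theorem B.} (Chen--Zhang \cite[Thm.\,1.1]{CZ})
\emph{If $\tau\in i\RR_{>0}$, then $N(\rho,\tau)=n$ for every $t$, and each solution satisfies $u(\bar z)=u(z)$.}
\medbreak

\subsubsection{}
In general the number of solutions can exceed the degree. For $n=2$ and small $t$, Lin and Wang found tori with four solutions \cite{LW}. Eremenko proved that $N(\rho,\tau)$ is always finite \cite{Er}, by an argument which gives no bound. For the critical parameter $\rho=8\pi n$, Chen and Lin recently showed that there are at most $n$ scaling families of solutions \cite{CL2}, and Chou, Wang and Wu conjecture that the sharp bound is $2+\lfloor (n-1)/2\rfloor$ \cite{CWW}.

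Our first result determines the maximal number of solutions for non-critical $\rho$, up to a logarithmic error.

\begin{theorem}[The maximal number of solutions]\label{main}
There is an absolute constant $C$ such that the following statements hold for all $n\ge2$.
\begin{itemize}
\item[(1)] For every flat torus and every $\rho\in(8\pi(n-1),8\pi n)$,
\[
N(\rho,\tau)\le 2n+C\log^2n .
\]
\item[(2)] There is $t_n>0$ such that $N(\rho,e^{2\pi i/3})\ge 2n-C$ whenever $0<t<t_n$.
\end{itemize}
\end{theorem}

The second result shows that the bound of Theorem A persists asymptotically, on all tori at once, unless $t$ is extremely small.

\begin{theorem}[Away from the left endpoint]\label{main2}
There is an absolute constant $C$ such that for all $n\ge2$, all $t\in(0,1)$ and all flat tori,
\[
N(\rho,\tau)\le n+C\,\log n\cdot\log(n/t).
\]
\end{theorem}

We do not determine the exact maximum; see \S\ref{further}.

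\subsection{}
Here is the plan of the proof.

\subsubsection{}
In \S\ref{sec:graft} we use the balanced triangles of Eremenko, Mondello and Panov \cite{EMP} to describe every solution by three complex numbers $\zeta_j=\alpha_j+is_j$ with a fixed sum. In \S\ref{sec:convex} we show that fixing the torus makes $s$ the rotated gradient of a convex function of $\alpha$.

For a solution, $s$ lies near a union of three rays. Far out along the $j$-th ray, $\alpha_j$ is close to one of the \emph{levels} $\pi(m+\frac12)$. Convexity leaves room for $n+O(1)$ levels in all. In \S\ref{sec:local} we prove that a level carries at most three solutions, and at most one unless a resonance occurs. A maximum principle, established in \S\ref{sec:angles}, prevents two consecutive levels from both being resonant, apart from $O(\log^2n)$ exceptions. The count is completed in \S\ref{sec:count}.

\subsubsection{}
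Several ingredients are borrowed. Grafting is due to Thurston; for grafting along ideal arcs see \cite{BBCR,GG}. The $\zeta_j$ are complex shear coordinates, as in \cite{Pe,FG}. Lemma \ref{energy} and Proposition \ref{graph} are analogues of results of Scannell--Wolf \cite{SW}, Tanigawa \cite{Ta} and Dumas--Wolf \cite{DW} on closed surfaces, and we prove them directly. For unitary Lam\'e equations of integral index, related non-degeneracy statements are in \cite{CL2,CWW}. In \S\ref{sec:local} we use a theorem of Ax \cite{Ax} and, as in \cite{CZ}, the reality of the spectrum of Hill's operator.

\subsubsection{}
By Theorems A and B we may assume that $t\ne\frac12$ and that the torus on which we count is not rectangular. The letters $c,C,K$ and the symbols $O,\lesssim,\asymp$ refer to absolute positive constants, unless a dependence is indicated. Every formula in the indices $1,2,3$ also holds after cyclic permutation.

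\section{Lam\'e equations by grafting}\label{sec:graft}

\subsection{Solutions and triangles}
A developing map of a solution of \eqref{mfe} is a ratio of two solutions of a Lam\'e equation
\begin{equation}\label{lame}
y''=\big(\eta(\eta+1)\wp(z)+B\big)y ;
\end{equation}
see \cite[\S3.1]{CLW}. The commutator of two generators of the monodromy has trace $2\cos2\pi\eta<2$, so the monodromy is irreducible. Hence solutions of \eqref{mfe} correspond bijectively to the values of $B$ for which the monodromy is unitarizable.

Put $S=\pi(\eta+\frac12)>3\pi/2$. A spherical triangle with angle sum $2S$ is \emph{balanced} if its angles are $\alpha_2+\alpha_3$, $\alpha_3+\alpha_1$, $\alpha_1+\alpha_2$ with all $\alpha_j\ge0$. It is \emph{strictly balanced} if all $\alpha_j>0$. Two copies of such a triangle, with corresponding sides glued in opposite directions, form a spherical torus with one cone point of angle $4S$.

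\medbreak\noindent
{\bf Theorem C.} (\cite[Thm.\,B and \S3]{EMP})
\emph{Every spherical torus with one cone point of angle $4S$ arises in this way from a balanced triangle. If the torus has an orientation-reversing isometric involution whose fixed set has two components, the triangle is not strictly balanced. The balanced triangles form a connected surface with boundary, whose interior consists of the strictly balanced ones.}
\medbreak

\subsection{The construction}\label{constr}
Let $\Delta=\{\alpha\in\RR_{>0}^3:\sum\alpha_j=S\}$ and
\[
\cT=\Big\{\zeta=\alpha+is\in\CC^3:\ \sum\zeta_j=S,\ \alpha\in\Delta\Big\}.
\]
The \emph{face} $F_j$ is the part of $\partial\cT$ where $\alpha_j$ alone vanishes. Define positive numbers $\lambda_j$, up to a common factor, by $s_1=\log(\lambda_2/\lambda_3)$. The \emph{depth} of $\zeta$ is
\[
D=\max|s_j|=\log(\max\lambda_j/\min\lambda_j).
\]

Take an ideal hyperbolic triangle with sides $1,2,3$ in counterclockwise order. Let $g_j$ be the projective coordinate in which it is the triangle $(\infty,0,1)$ in $\HH$, with side $j$ running from $\infty$ to $0$. Then $g_{j+1}=(g_j-1)/g_j$. Write $g_j=ie^{iw_j}$, so that side $j$ is the line $\re w_j=0$ and the triangle lies to its left.

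Attach the strip $0\le\re w_j\le2\alpha_j$ to side $j$. Attach a second copy of the triangle to the other sides of the three strips, by $w_j'=2\zeta_j-w_j$. The result is a punctured torus with a projective structure $\sP(\zeta)$. The hyperbolic metric on the triangles and $|dw_j|$ on the strips form a $C^{1,1}$ metric, the \emph{Thurston metric}.

A neighborhood of the puncture consists of sectors of total angle $4S$ around a vertex, and its holonomy fixes that vertex with multiplier $e^{\pm4iS}\ne1$. So the developing map is $z^{2\eta+1}$ in a suitable local coordinate. Therefore $\sP(\zeta)$ is the projective structure of an equation \eqref{lame}. We normalize the periods along the three sides to be $1,\tau,-1-\tau$, and obtain functions $\tau(\zeta)\in\HH$ and $B(\zeta)$.

The construction makes sense on the faces too. The gluing maps and the chart at the puncture depend holomorphically on $\zeta$, so $\tau$ and $B$ are holomorphic on a neighborhood of $\cT\cup F_1\cup F_2\cup F_3$. Conversely $-e^{2i\zeta_j}$ is a cross ratio of four developed vertices. Hence
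\begin{equation}\label{recover}
\text{each } e^{2i\zeta_j} \text{ is a holomorphic function of } (\tau,B).
\end{equation}

\subsection{Traces}
The half-turn $w_j\mapsto2\zeta_j-w_j$ is the map $g_j\mapsto-e^{2i\zeta_j}/g_j$. Multiplying two of these, we find that the monodromy along a simple loop parallel to side $1$ has trace $\pm x_1$, where
\[
x_1=2\cos(\zeta_2+\zeta_3)+e^{i(\zeta_2-\zeta_3)} .
\]
The following identities hold for every real $S$, by direct expansion:
\begin{gather}
x_1^2+x_2^2+x_3^2-x_1x_2x_3=4\sin^2S,\label{cubic}\\
dx_1\wedge dx_2=(2x_3-x_1x_2)\,d\zeta_1\wedge d\zeta_2,\label{form}\\
x_3=e^{i(\zeta_1+\zeta_2)}+2e^{-i\zeta_2}\cos\zeta_1,\qquad
x_2=e^{-i(\zeta_1+\zeta_3)}+2e^{i\zeta_3}\cos\zeta_1,\label{x23}\\
\lambda_2\lambda_3\im x_1=(\lambda_2^2-\lambda_3^2)\sin(\alpha_2+\alpha_3)+\lambda_1^2\sin(\alpha_2-\alpha_3),\label{imx}\\
\sum\lambda_j^{-1}\sin\alpha_j\,\im x_j=0 .\label{imrel}
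\end{gather}
When $S\notin\frac\pi2\ZZ$ the cubic surface \eqref{cubic} is smooth. By \eqref{form}, $x=(x_1,x_2,x_3)$ is then a local biholomorphism to it, and $d\zeta_1\wedge d\zeta_2$ is the pull-back of a $2$-form on it. Put
\[
Y=\Big\{\zeta\in\CC^3:\ \sum\zeta_j=S,\ x(\zeta)\in[-2,2]^3\Big\}.
\]
Unitarizable monodromy implies $\zeta\in Y$. Conversely,
\begin{equation}\label{unitary}
x\in\RR^3,\ \min|x_j|<2\quad\Longrightarrow\quad\text{the monodromy is unitarizable.}
\end{equation}
Indeed an irreducible representation with real traces is conjugate into $\mathrm{SU}(2)$ or $\mathrm{SL}_2(\RR)$ \cite{Go}. In $\mathrm{SL}_2(\RR)$ a commutator with an elliptic element has trace at least $2$.

\subsection{Flips and reflections}\label{flip}
On $F_3$ the two ideal triangles form a quadrilateral. Cutting it along the other diagonal replaces $\lambda_3$ by $(\lambda_1^2+\lambda_2^2)/\lambda_3$, by the Ptolemy relation. This gives $\sP(\zeta)=\sP(\zeta_2',\zeta_1',\zeta_3')$, where
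\[
\zeta_1'=\zeta_1+i\log(1+e^{-2i\zeta_3}),\quad
\zeta_2'=\zeta_2-i\log(1+e^{2i\zeta_3}),\quad \zeta_3'=-\zeta_3 .
\]
Both sides are holomorphic in $\zeta$, so the identity persists for small $\alpha_3<0$. In this way $\tau$ and $B$ extend to
\[
\cT^+=\cT\cup\bigcup_j\big\{|\alpha_j|<\tfrac1{100},\ \alpha_k>\tfrac1{20}\text{ for }k\ne j\big\}.
\]

The mirror image of $\sP(\zeta)$ is $\sP(\bar\zeta_1,\bar\zeta_3,\bar\zeta_2)$. Combining this with the flip, we see that the involution $\iota(\zeta)=\overline{\zeta'}$ induces $(\tau,B)\mapsto(-\bar\tau,\bar B)$. Its fixed set is
\[
\cR_3=\{\zeta\in F_3:\ \lambda_3^2=\lambda_1^2+\lambda_2^2\},
\]
so $\tau\in i\RR$ on $\cR_3$. If $\sin S\ne0$, then \eqref{imx} for $x_1$ and $x_2$ shows that $Y\cap F_3\subset\cR_3$.

\medbreak
A non-rectangular lattice has a positively oriented triple of periods with sum zero which generate it and form an acute triangle. The triple is unique up to sign and cyclic order. We use it to choose the modulus $\tau$ of the given torus, and set
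\[
\cC_\tau=\{\zeta\in\cT:\tau(\zeta)=\tau\}.
\]

\begin{proposition}\label{reduce}
With this choice of $\tau$ we have $N(\rho,\tau)\le\#(Y\cap\cC_\tau)$.
\end{proposition}

\begin{proof}
Take a balanced triangle with parameters $\alpha_j$. The ideal triangle together with the strips $0\le\re w_j\le\alpha_j$ is a circular triangle with the same angles. By Schwarz's classical theory the angles determine a circular triangle up to projective isomorphism, so we may identify the two.

The rotation by $\pi$ about the midpoint of side $j$ preserves the line $\re w_j=\alpha_j$ and exchanges its ends. It is therefore $w_j\mapsto2\zeta_j-w_j$ with $\re\zeta_j=\alpha_j$. The holonomy at the cone point is a rotation, so $\sum s_j=0$. Thus the spherical torus has projective structure $\sP(\zeta)$, with $\zeta\in Y$.

It remains to see that $1,\tau(\zeta),-1-\tau(\zeta)$ form an acute triangle when the spherical triangle is strictly balanced. The moduli of rectangular tori form the edges of the Farey tessellation of $\HH$. By Theorems B and C, $\tau(\zeta)$ avoids these edges, so by connectedness it stays in one tile. Triangles that are not strictly balanced exist by Theorems B and C, and by cyclic symmetry they give points of each $\cR_j$. So the closure of our tile meets all three edges of the tile of acute triangles, and the two tiles coincide.
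\end{proof}

\section{A fixed torus: Positivity and convexity}\label{sec:convex}

For a tangent vector $\xi=(\xi_1,\xi_2,\xi_3)$, $\sum\xi_j=0$, put
\[
Q(\xi)=\im(\xi_1\bar\xi_2)=\sum d\alpha_j(\xi)\,d\log\lambda_j(\xi),\qquad q_j=|\xi_j|^2/Q(\xi).
\]

\begin{lemma}\label{energy}
Let $\zeta$ lie in $\cT$ or on a face, and let $\xi\ne0$ satisfy $d\tau(\xi)=0$. Then $Q(\xi)>0$. Moreover:
\begin{itemize}
\item[(a)] if $\alpha_j\ge\delta>0$, then $q_j\le C_\delta\big(\log(2+\alpha_j)+|s_j|/\alpha_j\big)$;
\item[(b)] if $\alpha_j\le1$ and $|s_j|\le L$, then $q_j\le C_L$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $w_j$ as a function of the flat coordinate $z$ and of $\zeta$. Let $\phi_j$ be its derivative along $\xi$ at fixed $z$, expressed as a function of $w_j$. The relations among $w_1,w_2,w_3$ do not involve $\zeta$. Hence $V=\phi_j\,\partial/\partial w_j$ is a single holomorphic vector field on the union $\Omega$ of the first triangle and the strips $0\le\re w_j\le\alpha_j$.

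The half-turn of strip $j$ is induced by $z\mapsto-z$, so
\[
\phi_j(2\zeta_j-w)=2\xi_j-\phi_j(w).
\]
At either end of the strip, $g_j^{\pm1}$ is a multiple of $z^{2\eta+1}(1+O(z^2))$, with $z$ measured from the lattice point. Thus $\phi_j$ tends exponentially to limits $\ell_j^\pm$ as $\im w_j\to\pm\infty$, and $\ell_j^++\ell_j^-=2\xi_j$. Since $g_jg_{j+1}\to-1$ at the common vertex, $\ell_j^++\ell_{j+1}^-=0$.

In the Thurston metric, of curvature $k\in\{0,-1\}$, Bochner's formula reads $\triangle|V|^2=2|\nabla V|^2-2k|V|^2$. We integrate it over $\Omega$. The ends contribute nothing, and neither do the seams, since the metric is $C^1$. As $\phi_j-\xi_j$ is odd about $\zeta_j$, the flux through the line $\re w_j=\alpha_j$ is
\[
2\im\int\bar\phi_j\,d\phi_j=2\im\big(\bar\xi_j(\ell_j^+-\ell_j^-)\big).
\]
Put $m_{j+2}=\ell_j^+$. Then $2\xi_1=m_3-m_2$ and $\ell_1^+-\ell_1^-=m_2+m_3$. The total flux is therefore $-2\im\sum\bar\xi_jm_j=8Q(\xi)$, and
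\begin{equation}\label{bochner}
4Q(\xi)=\int_\Omega\big(|\nabla V|^2-k|V|^2\big).
\end{equation}
This is positive, because $\phi_j(\zeta_j)=\xi_j$ shows that $V\ne0$.

The half disc $\{|w_j|<\frac12,\ \re w_j\le0\}$ lies in the triangle. By \eqref{bochner}, $|\phi_j(-\frac14)|^2\lesssim Q(\xi)$, and the Dirichlet integral of $\phi_j$ over the union of this half disc and strip $j$ is $O(Q(\xi))$. Join $-\frac14$ to $\alpha_j$ and then to $\zeta_j$ by a chain of $M$ discs whose doubles lie in this union and have bounded overlap. The mean value property and the Cauchy--Schwarz inequality give $|\xi_j|^2\lesssim M\,Q(\xi)$.

In case (a) we can take $M\le C_\delta(\log(2+\alpha_j)+|s_j|/\alpha_j)$. In case (b) we argue in the same way with discs of a radius depending only on $L$, inside the union of the strip and the two adjacent triangles.
\end{proof}

Since $Q$ is indefinite, $d\tau$ vanishes nowhere. From now on $\xi$ spans its kernel, and we put
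\[
\sigma=\xi_1/\xi_2\in\HH,\qquad H=\max q_j .
\]
The definition of $Q$ gives $q_jq_k\ge1$ for $j\neq k$. It follows that, along the fibres of $\tau$,
\begin{equation}\label{Hbounds}
H^{-1}\le q_j\le H,\qquad |\xi_j/\xi_k|\le H,\qquad |d\zeta|\lesssim H|d\alpha| .
\end{equation}
Call $\zeta\in\overline\cT$ \emph{admissible} if at least two of the $\alpha_j$ are $\ge\frac1{10}$.

\begin{lemma}\label{harnack}
At an admissible point,
\begin{equation}\label{qbound}
q_j\lesssim\log(2+\alpha_j)+|s_j|/(1+\alpha_j).
\end{equation}
In particular $H\lesssim\log n+D$. On a ball of absolute radius about such a point, $\sigma$ maps to $\HH$ and is $C$-Lipschitz for the hyperbolic metric.
\end{lemma}

\begin{proof}
If all $\alpha_j\ge\frac1{200}$, use Lemma \ref{energy}(a) and the Schwarz lemma. Suppose that $\alpha_3<\frac1{200}$. Put
\[
p=-\xi_1/\xi_3,\qquad \kappa=(1+e^{2i\zeta_3})^{-1}.
\]
Where $\alpha_3\ge0$ we have $\im p=1/q_3>0$. Where $\alpha_3<0$, Lemma \ref{energy} in the flipped coordinates gives $\im(p-2\kappa)>0$, because $d\zeta_1'=d\zeta_1+2\kappa\,d\zeta_3$.

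Let $\varepsilon$ be the value of $e^{-2|s_3|}$ at the given point. On the ball of radius $\frac1{100}$ in the maximum norm we have $|\im\kappa|\lesssim\varepsilon$, so $\im p+C\varepsilon$ is positive and pluriharmonic there. Comparing with a point where $\alpha_3=\frac1{200}$, Harnack's inequality gives
\[
\im p\ge c/(1+|s_3|)-C\varepsilon
\]
at the given point. This proves \eqref{qbound} for large $|s_3|$, and Lemma \ref{energy}(b) covers the other values. Thus $\varepsilon\lesssim\im p$. The gradient estimate for positive harmonic functions now gives $|dp|\lesssim\im p$ on a smaller ball.
\end{proof}

\subsection{Patches}
Let $\zeta$ be admissible, and choose $j$ with $|\xi_j|$ maximal. For $r\le r_0$, a small absolute constant, the fibre of $\tau$ in $\cT^+$ through $\zeta$ contains a graph over the disc of radius $r$ about $\zeta_j$. We call it the \emph{patch} of radius $r$ at $\zeta$. The radius is $r_0$ if none is specified.

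By Lemma \ref{harnack}, each $q_k$ and each ratio $\xi_k/\xi_l$ varies on the patch by a factor $1+O(r)$. Hence each $\zeta_k$ is injective on it, with image containing the disc of radius $cr/H$ about its central value.

\begin{proposition}\label{graph}
For each $\tau\in\HH$ the curve $\cC_\tau$ is a graph over $\Delta$. On it $\sum\log\lambda_j\,d\alpha_j=d\Phi$ for a strictly convex function $\Phi$. In particular $Q(\zeta-\zeta')>0$ for distinct $\zeta,\zeta'\in\cC_\tau$, so $s$ and each $\zeta_j$ are injective on $\cC_\tau$.
\end{proposition}

\begin{proof}
As $Q(\xi)>0$, the projection $\cC_\tau\to\Delta$ is a local diffeomorphism. Over a compact subset of $\Delta$, Lemma \ref{energy}(a) and \eqref{Hbounds} bound $|ds|$ by a constant times $(1+|s|)|d\alpha|$. So paths lift, and each component of $\cC_\tau$ is a graph.

Fix $\alpha\in\Delta$ with all $\cos\alpha_j\ne0$. The map $s\mapsto\tau(\alpha+is)$ is a local diffeomorphism $\RR^2\to\HH$. We show that it is proper; it is then bijective, and $\cC_\tau$ has exactly one component. Suppose that $D\to\infty$ while $\tau$ stays in a compact set. In the next two paragraphs constants may depend on $\alpha$ and on that set.

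By \eqref{x23}, $\max|x_j|\ge ce^D-1$. By Gronwall's inequality for \eqref{lame}, $\log|x_j|\le C(1+|B|^{1/2})$. Hence $|B|\ge cD^2$.

On the other hand, every non-contractible loop crosses a strip. So each point has an embedded neighborhood of fixed radius on which some $w_j$ is uniformly bi-Lipschitz for the Thurston metric. There $z$ is a univalent function of $w_j$. The Kraus--Nehari bound on its Schwarzian derivative shows that $|\eta(\eta+1)\wp+B|\,|dz|^2$ is at most $C$ times the Thurston metric. Outside a region of Thurston area $O(D)$, the surface is a half-infinite cylinder of bounded circumference. If we add to this region a sufficiently long, but bounded, piece of the cylinder, what remains lies in a small neighborhood of $z=0$. Integrating over the complement of that neighborhood gives $|B|\le CD$, a contradiction.

Finally, $d\big(\sum\log\lambda_j\,d\alpha_j\big)=\im(d\zeta_1\wedge d\zeta_2)$ vanishes on a complex curve. This gives $\Phi$, and its Hessian is $Q>0$.
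\end{proof}

\section{Angles: A maximum principle on a tripod}\label{sec:angles}

The vectors $\xi_1,\xi_2,\xi_3$ are the sides of a Euclidean triangle. Let $\beta_j\in(0,\pi)$ be its angle opposite to $\xi_j$. These functions are pluriharmonic, and
\[
q_1=\cot\beta_2+\cot\beta_3 .
\]
In the $\sigma$-plane the level sets of $\beta_j$ are the curves equidistant from a geodesic. So a bound $\beta_j\le\pi-c$ survives, with another $c$, when $\sigma$ moves by a bounded hyperbolic distance.

We say that $\zeta$ is on \emph{arm $1$} if $s=(0,D,-D)$ with $D\ge0$, and define arms $2$ and $3$ cyclically. The points of arm $1$ with a given $\alpha_1$ form a half-strip of width $b=S-\alpha_1$ in the complex line $\zeta_1=\alpha_1$. Its long sides lie on $F_2$ and $F_3$. By mirror symmetry, the next lemma holds for every permutation of the indices.

\begin{lemma}\label{boundary}
Consider such a half-strip with $\alpha_1,b\ge\frac12$.
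\begin{itemize}
\item[(a)] On the side in $F_3$ we have $\beta_2=\frac\pi2+O(e^{-D})$.
\item[(b)] On the whole half-strip all $\beta_j\le\pi-c$.
\item[(c)] On the side in $F_3$, for $D\ge C$, we have $\beta_3\gtrsim1/\log n$ and $\beta_1\gtrsim1/(\log n+D/b)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) At a point of $\cR_3$ the kernel of $d\tau$ is invariant under $\iota$, so we may take $\xi$ tangent to $\cR_3$. Then $d\alpha_3=0$ and $ds_1=-\kappa\,ds_3$. Hence
\[
\re p=\kappa=\lambda_1^2/(\lambda_1^2+\lambda_2^2).
\]
The triangle $(0,1,p)$ has angle $\beta_2$ at $0$ and $\beta_1$ at $1$. So both are acute, and $\cot\beta_2=\kappa q_3$.

A point of our side is at distance $O(e^{-2D})$ from the point of $\cR_3$ with the same $\alpha$ and $s_3$. There $\kappa q_3\lesssim(1+D)e^{-2D}$ by \eqref{qbound}. Lemma \ref{harnack} now gives (a), and also gives (b) on the long sides.

(b) The function $\pi-\beta_j$ is positive and harmonic on the full strip $\zeta_1=\alpha_1$. From any point of the half-strip, its long sides have harmonic measure at least $\frac12$ in the full strip.

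(c) Since $s_1=0$, we have $\cot\beta_3=q_1-\cot\beta_2\lesssim\log n$. By the law of sines $\sin\beta_1\gtrsim|p|/(1+|p|)$, so it remains to bound $|p|$ from below.

Let $r=\frac12\min(b,D)$. At the point of the half-strip with the same depth and $\alpha_3=r/2$, \eqref{qbound} gives
\[
|p|\ge1/q_3\gtrsim1/(\log n+D/b).
\]
On the half disc of radius $r$ about our boundary point, $\arg p-\frac\pi2=\beta_2-\frac\pi2$ is the sum of two harmonic functions. By (a), one can be taken bounded and zero on the diameter, and the other $O(e^{-D/2})$. Hence $|d\log p|\lesssim1/r+e^{-D/2}/\alpha_3$ on the segment joining the two points. Use this where $\alpha_3\ge1$, and Lemma \ref{harnack} where $\alpha_3\le1$. It follows that $\log|p|$ varies by $O(1)$ on the segment.
\end{proof}

\begin{proposition}\label{acute}
There is $K$ with the following property. At a point of arm $1$ with $\alpha_1,\ S-\alpha_1,\ D\ge K\log n$ and $\alpha_2,\alpha_3\ge1$,
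\[
\beta_2,\ \beta_3\le\tfrac\pi2-cD^{-2}.
\]
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $\beta_2$. For a small constant $c_0>0$ consider the following bounded pluriharmonic functions on $\cT$:
\begin{gather*}
\ell=\tfrac\pi2+\arg\zeta_3-\arg\zeta_1,\qquad
\psi=\tfrac\pi2-\beta_2-\frac{c_0\,\ell}{\log n},\\
\Theta=\sum_j\re\Big(\frac1{1+\zeta_j}+\frac1{1+S-\zeta_j}\Big).
\end{gather*}

\emph{Step 1. On the part of arm $j$ in $F_k$, $k\ne j$, we have $\psi\ge-Ce^{-D}$, provided that $\alpha_j\ge\frac12$, $b=S-\alpha_j\ge\frac12$ and $D\ge C$.}

Let $l$ be the third index. By Lemma \ref{boundary}(a), both $\beta_l$ and $\beta_j+\beta_k$ are $\frac\pi2+O(e^{-D})$. If $l=2$, then $\ell=0$ and we are done. If $j=2$, then $\frac\pi2-\beta_2=\beta_k+O(e^{-D})$, and $\beta_k\gtrsim1/\log n$. If $k=2$, then $\frac\pi2-\beta_2=\beta_j+O(e^{-D})$ and $\ell=\arctan(b/D)$, so $\ell/\log n\lesssim\beta_j$ by Lemma \ref{boundary}(c).

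\emph{Step 2. On the union $\mathcal K\subset\cT$ of the three arms, $\psi\ge-C\Theta$.}

This is trivial where some $|\zeta_j|$ or $|S-\zeta_j|$ is bounded, since $\Theta\ge c$ there. All other boundary points of $\mathcal K$ are covered by Step 1, as $\Theta\ge1/(1+D^2)$ at these points.

For $\epsilon>0$ the pluriharmonic function $\psi+C\Theta+\epsilon\sum\re\cos(\zeta_j/S)$ tends to $+\infty$ with $D$. If it is negative somewhere on $\mathcal K$, it therefore attains its minimum on $\mathcal K$. It is harmonic and non-constant on each half-strip, so the minimum lies at $s=0$. By Hopf's lemma its derivatives along the three arms are then positive. But the directions of the arms sum to zero, a contradiction. Now let $\epsilon\to0$.

\emph{Step 3.} Take the half-strip through the given point, and keep only the part of depth at least $D/2$. On the long sides $\psi\ge-Ce^{-D/2}$. On the short side
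\[
\psi\ge-C\Theta\ge-C\Big(\frac1{\alpha_1}+\frac1{S-\alpha_1}+\frac1D\Big)\ge-\frac{C}{K\log n}.
\]
By comparison with a quadrant, the harmonic measure of the short side at the given point is $\lesssim\arctan(\alpha_3/D)=\ell$. Therefore
\[
\tfrac\pi2-\beta_2\ge(c_0-C/K)\,\ell/\log n-Ce^{-D/2}.
\]
Since $\ell\gtrsim1/D$, this is $\gtrsim D^{-2}$ when $K$ is large.
\end{proof}

\section{The unitary locus: Local counts}\label{sec:local}

In Lemmas \ref{cells} and \ref{deep} the number $S$ may be any real number, since we shall apply them to limits. Choose $T\in[0,\pi)$ with $T\equiv S-\frac\pi2\pmod\pi$. In the original problem $T=\pi t$.

\subsection{Cells}
Write $\alpha_j=y_j+\pi(k_j+\frac12)$ with $k_j\in\ZZ$. A \emph{cell} is an open triangle in the $\alpha$-plane which is given, for fixed $k_j$, by one of the conditions
\[
(+)\quad y_j>0,\ \ \sum y_j=T;\qquad\qquad(-)\quad y_j<0,\ \ \sum y_j=T-\pi .
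\]
If $T=0$ we replace $T$ by $\pi$ in $(+)$. The \emph{core} of a cell of type $(-)$ is its convex subset where all $y_j\ge-\frac\pi2$. Call $\alpha$ \emph{special} if two of its coordinates lie in $\frac\pi2\ZZ$. The special points form a discrete set.

\begin{lemma}\label{cells}
Suppose that $x(\zeta)$ is real and $\alpha$ is not special.
\begin{itemize}
\item[(a)] The $\lambda_j^2$ are proportional to $\mu_j=\cos\alpha_j\sin(S-\alpha_j)$, and
\[
x_1^2=4\sin^2S\,(1-X_1),\qquad X_1=\frac{-\cos S\cos\alpha_1}{\sin(S-\alpha_2)\sin(S-\alpha_3)} .
\]
\item[(b)] If $\zeta\in Y$, then $\alpha$ lies in a cell. If moreover $\alpha_2,\alpha_3\in[0,\frac12)$, then $\alpha$ lies in the core with $k_2=k_3=0$.
\item[(c)] Over a core, $Q$ is negative on the non-zero tangent vectors and chords of the surface $\lambda_j^2\propto\mu_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{imx}, $\sin(S-\alpha_1)=0$ would make $\alpha$ special. So all $\sin(S-\alpha_j)\ne0$, and the three linear equations $\im x_j=0$ for the $\lambda_j^2$ have rank at least two. The non-zero vector $(\mu_j)$ solves them. Substitution gives
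\[
x_1^2=\frac{4\sin^2S\cos\alpha_2\cos\alpha_3}{\sin(S-\alpha_2)\sin(S-\alpha_3)},
\]
which is the stated formula.

(b) Choose $y_j\in(T-\pi,T)$ and write $\sum y_j=T-m\pi$. Up to a common sign, $\mu_j=\sin y_j\sin(T-y_j)$. Hence the $y_j$ all have the same sign. For $T=\frac\pi2$ this already places $\alpha$ in a cell. The same is true for $T=0$, after adding $\pi$ to each $y_j$ if $m=2$.

For the other values of $T$, \eqref{cubic} and $|x_1|\le2$ give $x_1^2\le4\sin^2S$, so $X_1>0$. The sign of $X_1$ is that of $(-1)^my_1$. Thus either all $y_j>0$ and $m$ is even, or all $y_j<0$ and $m$ is odd. The range of the $y_j$ forces $m=0$ or $m=1$ respectively.

If $\alpha_2,\alpha_3\in[0,\frac12)$, type $(+)$ would need $y_2,y_3\ge\frac\pi2$, which is impossible. In type $(-)$ we get $k_2=k_3=0$ and $y_1=T-\alpha_2-\alpha_3>-1$.

(c) Put $p_j=-y_j\in(0,\frac\pi2]$. On the surface,
\[
Q=-\sum e_j\,dp_j^2,\qquad e_1=\tfrac12\big(\cot p_1-\cot(p_2+p_3)\big).
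\]
On the plane $\sum dp_j=0$ the determinant of this form is
\[
e_1e_2+e_2e_3+e_3e_1=\frac{\sin2p_1+\sin2p_2+\sin2p_3}{4\sin(p_1+p_2)\sin(p_2+p_3)\sin(p_3+p_1)}>0 .
\]
At the barycenter all $e_j>0$, so $Q$ is negative definite throughout the core. For chords, integrate along a segment in the $\alpha$-plane.
\end{proof}

\subsection{Levels}\label{levels}
Let $\zeta\in Y$. We say that $\zeta$ has \emph{type} $j$ if $\lambda_j$ is smallest. For type $1$, \eqref{x23} gives $|\cos\zeta_1|\le\frac32e^{-D}$. Hence
\begin{equation}\label{level}
\zeta_1=\pi(m+\tfrac12)+O(e^{-D})
\end{equation}
for an integer $m$. When $D$ is large we call the pair formed by the type and $m$ the \emph{level} of $\zeta$. In all cases $s$ is within bounded distance of an arm.

Call $\zeta\in Y\cap\cT$ \emph{regular} if at least two of the $\alpha_j$ are $\ge\frac12$. By Proposition \ref{graph} and Lemma \ref{cells}(b),(c), all but at most three points of $Y\cap\cC_\tau$ are regular. An admissible path of bounded length joins a regular point to a point of an arm with all $\alpha_j\ge\frac12$. So Lemmas \ref{harnack} and \ref{boundary}(b) give
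\begin{equation}\label{notflat}
\beta_j\le\pi-c\qquad\text{at regular points.}
\end{equation}

\begin{lemma}[A level of large depth]\label{deep}
Let $v=\zeta_1-\pi(m+\frac12)$ and $H\ge1$. Let $\mathcal D$ be a holomorphic curve in the plane $\sum\zeta_j=S$ which is a graph over $|v|\le c/H$, and whose tangents satisfy $Q>0$ and $q_j\lesssim H$. Suppose that its \emph{anchor}, the point $v=0$, lies on arm $1$ at a sufficiently large depth $D$, and that $H\lesssim e^{D/10}$.

Then $\#(\mathcal D\cap Y)\le3$. If $T\ne0$ and $\#(\mathcal D\cap Y)\ge2$, then $T\lesssim e^{-D}$, and at the anchor
\begin{equation}\label{resonance}
\alpha_2,\ \alpha_3\in\tfrac\pi2+\pi\ZZ+O(e^{-D/2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta\in(-\frac\pi2,\frac\pi2]$ be congruent to $T$ modulo $\pi$. Write $\zeta_j=v_j+\pi(k_j+\frac12)$ with $v_1=v$ and $\sum v_j=\theta$. On $\mathcal D$ put
\[
A(v)=e^{i(v_2-v_3)/2},\qquad A_0=A(0),\qquad a=|A_0|=e^{-D},\qquad g=A'(0)/A_0 .
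\]
Since $A'/A=i(\xi_2-\xi_3)/2\xi_1$, we have
\[
A=A_0\big(1+gv+O(H^2v^2)\big),\qquad|g|\lesssim H,\qquad\re g=1/q_1\gtrsim1/H .
\]
By \eqref{x23}, the traces $x_2$ and $x_3$ equal $P+R$ and $P-R$ up to sign, where
\[
R=2i\cos\frac{\theta-v}2\cdot\frac{\sin v}{A}-iA\sin\frac{\theta+v}2,\qquad
P=iR\tan\frac{\theta-v}2+\frac{A\cos\theta}{\cos\frac{\theta-v}2}.
\]
For complex $|R|\le3$ the first equation has a unique solution $v$ in the disc, and $v=-iRA_0/(2\cos\frac\theta2)+O(Ha^2)$. Thus $P$ becomes a holomorphic function of $R$:
\begin{equation}\label{P2}
P=iR\tan\frac\theta2+A_0\Big(\frac{\cos\theta}{\cos\frac\theta2}-\frac{R^2}{4\cos^3\frac\theta2}\Big)+O(Ha^2).
\end{equation}
When $|\theta|\le10a^{3/2}$, one more iteration gives $v=-\frac i2RA_0-\frac14gR^2A_0^2+O(H^2a^3)$, and then
\begin{equation}\label{P3}
P=\frac{iR\theta}2+\Big(1-\frac{R^2}4\Big)\Big(A_0-\frac{igRA_0^2}2\Big)+O(H^2a^3).
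\end{equation}
By Cauchy's estimates both expansions may be differentiated on $[-2,2]$. Each point of $\mathcal D\cap Y$ gives a zero of $h(R)=\im P$ in this interval.

We first find the signs of $h$ at the endpoints. Keep the function $A$ fixed and let $\theta$ vary in the complex disc $|\theta|\le2$. Then $P-iR\tan\frac\theta2$ is holomorphic in $\theta$ and is $O(a)$. For $\theta=0$ the small root of $A(v)=\pm2i\sin\frac v2$ gives $R=\pm2$ and $P=0$. By the Schwarz lemma,
\begin{equation}\label{ends}
h(\pm2)=\pm2\tan\tfrac\theta2+O(a|\theta|).
\end{equation}
So for $\theta\ne0$ the number of zeros of $h$ in $[-2,2]$, counted with multiplicity, is odd. There are three cases.

(i) If $|\im A_0|\ge a^{3/2}$, then $h''\ne0$ by \eqref{P2}. There are at most two zeros, and exactly one if $\theta\ne0$.

(ii) If $|\im A_0|<a^{3/2}$ and $|\theta|>10a^{3/2}$, then $h'\ne0$ by \eqref{P2}. There is one zero.

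(iii) If $|\im A_0|<a^{3/2}$ and $|\theta|\le10a^{3/2}$, then \eqref{resonance} holds. By \eqref{P3},
\[
h'''=\tfrac34\re(gA_0^2)+O(H^2a^3)=\tfrac34a^2\big(\re g+O(Ha^{1/2})\big)>0 .
\]
There are at most three zeros. If $\theta\ne0$ and there are three, then $h(2)>0$. Hence $\theta>0$ by \eqref{ends}, and $T=\theta\lesssim a$.
\end{proof}

At small depth we only need a bounded number of solutions in each patch. The bound has to be uniform as $n$, $t$ and $\tau$ degenerate.

\begin{proposition}\label{uniform}
There are absolute constants $r_1>0$ and $N_1$ such that the patch of radius $r_1$ at a regular point contains at most $N_1$ points of $Y$.
\end{proposition}

\begin{proof}
Suppose not. Then there are parameters $S_\nu$, regular points $\zeta^\nu$ and patches at $\zeta^\nu$ of radius tending to zero which contain an unbounded number of points of $Y$. We pass to subsequences freely.

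If $D\to\infty$ and $H\le e^{D/10}$ at $\zeta^\nu$, then \eqref{level} and Lemma \ref{deep} give a contradiction. Two cases remain.

\medbreak\noindent
{\bf Case 1: $H\to\infty$ and $D\lesssim\log H$.}
By \eqref{notflat} we may assume that $\beta_1\to0$, while $\beta_2$ and $\beta_3$ stay away from $0$ and $\pi$. Then $q_2\asymp q_3\asymp H$, so \eqref{qbound} forces $\alpha_2,\alpha_3\to\infty$. Also $\varepsilon=|\sigma(\zeta^\nu)|\to0$, and $\sigma(\zeta^\nu)/\varepsilon\to\sigma_0$ with $\im\sigma_0>0$.

On the patch of radius $r_0$ the hyperbolic variation of $\sigma$ tends to zero. Indeed the line $\zeta_1=\zeta_1^\nu$ contains arbitrarily large discs about $\zeta^\nu$ inside $\cT$, where the Schwarz lemma applies. And $\zeta_1$ varies on the patch by $O(\varepsilon)$, where Lemma \ref{harnack} applies. In the coordinates
\[
Z=\frac{e^{i(\zeta_1-\zeta_1^\nu)}-1}{i\varepsilon},\qquad W=e^{i(\zeta_2-\zeta_2^\nu)}
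\]
the patches therefore converge, near their centers, to the curve $w\mapsto(\sigma_0w,e^{iw})$.

Note that $\overline{x(\zeta)}=x(-\bar\zeta)$. Let $\tilde\zeta$ be a second variable with $\sum\tilde\zeta_j=-S_\nu$, and define $\tilde Z,\tilde W$ in the same way, centered at $-\bar\zeta^\nu$. The equations $x(\zeta)=x(\tilde\zeta)$ define algebraic surfaces $\cV_\nu$ of bounded degree in the coordinates $(Z,W,\tilde Z,\tilde W)$. By \eqref{form}, $d\zeta_1\wedge d\zeta_2-d\tilde\zeta_1\wedge d\tilde\zeta_2$ vanishes on $\cV_\nu$.

By compactness of Chow varieties the closures of the $\cV_\nu$ in $\mathbb P^4$ converge as cycles. Let $\cV$ be the support of the limit in $(\CC\times\CC^\times)^2$. It is algebraic of pure dimension two. Our $2$-forms, multiplied by $i/\varepsilon$, converge locally uniformly to
\[
\omega=dZ\wedge dW/W-d\tilde Z\wedge d\tilde W/\tilde W .
\]
Convergence of the integration currents shows that $\omega\wedge\bar\omega$, and hence $\omega$, vanishes on $\cV$.

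Each point of $Y$ in the patch gives a point $(\zeta,-\bar\zeta)$ of $\cV_\nu$ on the product of the patch and its conjugate. These products converge to the surface
\[
(w,\tilde w)\mapsto(\sigma_0w,\ e^{iw},\ \bar\sigma_0\tilde w,\ e^{i\tilde w}).
\]
An isolated intersection of this surface with $\cV$ at $w=\tilde w=0$ would split into boundedly many points \cite[\S12]{Ch}. So the intersection contains a germ of a curve.

Ax's theorem \cite{Ax} states that if germs $f_1,f_2$ of holomorphic functions of one variable are linearly independent over $\QQ$ modulo constants, then $\CC(f_1,f_2,e^{f_1},e^{f_2})$ has transcendence degree at least $3$. Since $\dim\cV=2$, our curve must be a line $(w,\tilde w)=(kr,lr)$ with $(k,l)\in\ZZ^2\smallsetminus\{0\}$. As $r$ and $e^{ir}$ are algebraically independent, $\cV$ contains the surface
\[
(r,X)\mapsto(\sigma_0kr,\ X^k,\ \bar\sigma_0lr,\ X^l).
\]
On it $\omega=(\sigma_0k^2-\bar\sigma_0l^2)\,dr\wedge dX/X$. The coefficient has imaginary part $(k^2+l^2)\im\sigma_0\ne0$, a contradiction.

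\medbreak\noindent
{\bf Case 2: $H$ and $D$ are bounded.}
Translate those $\alpha_j$ which tend to infinity by multiples of $2\pi$, so that $\zeta^\nu$ and $S_\nu$ converge. This does not change $x$. The domains converge to a domain $\cT_\infty$, defined by $\alpha_j>0$ for the remaining indices. The functions $\sigma$ form a normal family. They converge on $\cT_\infty$ and near its admissible boundary points, and the limit has the Lipschitz property of Lemma \ref{harnack}. We call the integral curves of the limit line field \emph{leaves}. From now on $S$, $T$ and $Y$ refer to the limit.

For admissible points with $\alpha$ in a bounded set, the limit $H$ grows at most polynomially in $D$. If two or three inequalities define $\cT_\infty$, this follows from \eqref{qbound} and $q_1\le2q_2+2q_3$. If only $\alpha_3>0$ remains, then $\sigma$ depends only on $\zeta_3$ by Liouville's theorem, and we use the Schwarz lemma in a half-plane. If none remains, $\sigma$ is constant. Hence \eqref{level} and Lemma \ref{deep} give:
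\begin{itemize}
\item[$(*)$] Over a bounded set of $\alpha$, an admissible point of $Y$ of sufficiently large depth is isolated in the intersection of $Y$ with its leaf.
\end{itemize}
By our assumption, the holomorphic system $x(\zeta)=x(\tilde\zeta)$, on the product of the limit patch and its conjugate, has a non-isolated solution at the center.

\smallbreak
\emph{Suppose first that $T\in\{0,\frac\pi2\}$.}
If $x$ were non-constant on the limit patch, its image would be an irreducible curve germ invariant under conjugation. Conjugation fixes an arc in the normalization of such a germ, so $x$ would be real on an arc of the patch. But $\alpha$ is locally injective on the patch, and at non-special points with real traces Lemma \ref{cells}(a) gives $x_j^2=4\sin^2S$. This is a contradiction.

So $x$ is constant, and the patch lies in $Y$. An open piece of it then lies in the surface $\lambda_j^2\propto\mu_j$ over a cell. By analyticity the whole part of this surface in $\cT_\infty$ is tangent to the line field. By Lemma \ref{cells}(c) the cell has type $(+)$, so this part is admissible. It contains points of arbitrarily large depth, near an edge of the cell. This contradicts $(*)$.

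\smallbreak
\emph{Suppose next that $T\notin\{0,\frac\pi2\}$.}
Now $|x_j|\le2|\sin S|<2$ on $Y$, and $Y$ is locally the fixed set of an anti-holomorphic involution. Let $\Gamma$ be the set of admissible points of $Y\cap\overline{\cT}_\infty$ at which the leaf is invariant under this involution. It is closed, and it contains the center of the limit patch. Through each of its points passes a regular real-analytic curve, the intersection of $Y$ with the leaf.

Follow such a curve inside $\overline{\cT}_\infty$. Since $Q>0$ on its tangents, it avoids the cores. By Lemma \ref{cells}(b), two of the $\alpha_j$ therefore remain $\ge\frac12$. Closed cells of the same type are disjoint, and closed cells of different types meet only at vertices. Removing the core from a cell of type $(-)$ leaves nothing, or three corners with disjoint closures. So $\alpha$ stays in the closure of one cell of type $(+)$ and three adjacent corners. By $(*)$ the depth is bounded along the curve too, and hence so is $H$.

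We claim that $\Gamma$ does not meet a face, say $F_3$. A point of $\Gamma\cap F_3$ lies in $\cR_3$ by \S\ref{flip}. Its leaf is thus a limit of fibres with $\tau\in i\RR$. On these fibres $\pm x_1$ and $\pm x_2$ are discriminants of Hill operators with real potentials, obtained by restricting \eqref{lame} to the horizontal and vertical lines through $\frac12(1+\tau)$. So each takes values in $[-2,2]$ only for real $B$. By \eqref{recover} this means $\iota(\zeta)=\zeta$. One of $x_1,x_2$ is non-constant on the leaf, and Hurwitz's theorem shows that the curve stays in $\cR_3$. Then $\alpha$ moves monotonically along a line, with speed bounded below, which is impossible in a bounded set. This proves the claim.

The curve through the center therefore stays in a compact subset of $\cT_\infty$. Its leaf is a limit of the graphs $\cC_{\tau_\nu}$, so two nearby points of the curve lie in the same patch. Hence the curve is closed, and it projects to a Jordan curve in the $\alpha$-plane. The harmonic functions $\im x_j$ on $\cC_{\tau_\nu}$ tend to zero over this Jordan curve, and so also over its interior. Thus $x$ is constant on the leaf. This is absurd, since $x$ is a local biholomorphism.
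\end{proof}

\section{Counting the solutions}\label{sec:count}

\subsection{Proof of Theorems \ref{main}(1) and \ref{main2}}
By Proposition \ref{reduce} and \S\ref{levels}, it suffices to count the regular points of $Y\cap\cC_\tau$. Fix a large constant $K$. Call such a point \emph{shallow} if $D\le K\log n$, and \emph{deep} otherwise.

\subsubsection{There are $O(\log^2n)$ shallow points}
At these points $H\lesssim\log n$. Fix $r_2$ small compared with $r_1$, and choose a maximal set of shallow points whose patches of radius $r_2$ are disjoint. Every shallow point lies in the patch of radius $r_1$ at a chosen point. By Proposition \ref{uniform} it suffices to count the chosen points.

At most one $\alpha_k$ can vanish on a patch, and the derivative of $\zeta_k$ has almost constant argument there. So a sector of fixed angle in each patch lies in $\cC_\tau$. The Jacobian of $(s_1,s_2)$ with respect to $\zeta_j$ has absolute value $1/q_j$. Hence the image of the sector in the $s$-plane has area $\gtrsim1/\log n$. These images are disjoint by Proposition \ref{graph}. By \eqref{level} they lie in a bounded neighborhood of three segments of length $O(\log n)$. The claim follows.

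\subsubsection{A level carries at most three deep points}
Let $\zeta$ and $\zeta'$ be deep points of the same level, say of type $1$, where $\zeta$ has the smaller depth $D$. Then $|\zeta_1-\zeta_1'|\lesssim e^{-D}$, and $H\lesssim D$ on the patch at $\zeta$.

Move from $\zeta$ to $\zeta'$ in $\cC_\tau$ in two steps. First change $\alpha_1$ to $\alpha_1'$, rescaling $\alpha_2$ and $\alpha_3$ proportionally. By \eqref{Hbounds} this moves the point by $O(He^{-D})$. Then keep $\alpha_1$ fixed. During this step $s_1$ is monotone by convexity, and it changes by $O(He^{-D})$ in all. As long as we are in the patch, $|d\zeta|\lesssim H|d\zeta_1|=H|ds_1|$. So we never leave the patch, and $|\zeta-\zeta'|\lesssim H^2e^{-D}$.

Thus all deep points of the level lie on one disc $\mathcal D$ as in Lemma \ref{deep}, which proves the claim. Call the level \emph{resonant} if it carries more than one deep point. By \eqref{resonance} its anchor then has all $\alpha_j>\frac32$, so the anchor belongs to $\cC_\tau$.

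\subsubsection{The range of the levels}
Let $\gamma\in\overline\Delta$ be a limit point of a minimizing sequence for $\Phi$. By convexity
\[
\sum(\alpha_j-\gamma_j)\log\lambda_j\ge0\qquad\text{on }\cC_\tau .
\]
At a deep point of type $1$, normalize $\lambda_3=1$. Then $\log\lambda_1=-D+O(1)$ and $\log\lambda_2=O(e^{-D})$. Since $|\alpha_2-\gamma_2|\le S$, we get $\alpha_1\le\gamma_1+1$.

So the levels of type $j$ which carry deep points satisfy $0\le m\le\gamma_j/\pi+1$. As $\sum\gamma_j=S$, these three ranges contain $n+O(1)$ integers in all. If $N_{\rm res}$ is the number of resonant levels, we have proved that
\begin{equation}\label{total}
N(\rho,\tau)\le n+2N_{\rm res}+O(\log^2n).
\end{equation}

\subsubsection{Resonant levels of bounded depth}\label{few}
Through the anchor of a resonant level of type $1$ passes the curve $s_1=0$ in $\cC_\tau$. Along it
\begin{equation}\label{ode}
\frac{dD}{d\alpha_1}=-\frac1{q_1},\qquad
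\frac{d\alpha_2}{d\alpha_1}=-\frac{\cot\beta_3}{q_1},\qquad
\frac{d\alpha_3}{d\alpha_1}=-\frac{\cot\beta_2}{q_1}.
\end{equation}
Here $q_1\lesssim\log n$ by \eqref{qbound}, and $|\cot\beta_2|,|\cot\beta_3|\le q_1+C$ by Lemma \ref{boundary}(b). So the depth runs through an interval of length $c/\log n$ while each $\alpha_j$ changes by less than $\frac12$. For different levels of type $1$ these intervals are disjoint, since $s$ is injective on $\cC_\tau$.

Hence, for $L\ge1$, there are $O(L\log n)$ resonant levels whose anchors have depth at most $L$. By Lemma \ref{deep} every resonant anchor has depth at most $\log(1/t)+C$. Together with \eqref{total}, this proves Theorem \ref{main2}.

\subsubsection{Consecutive levels}
Discard the resonant levels of type $j$ whose anchors have
\[
\min(\alpha_j,\ S-\alpha_j,\ D)\le K\log n .
\]
By \S\ref{few} there are $O(\log^2n)$ of them. We claim that no two of the remaining ones of the same type are consecutive.

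Suppose that $m$ and $m+1$ both remain, for type $1$. Start at the anchor of $m+1$, of depth $D_0$, and decrease $\alpha_1$ by $\pi$ along the curve $s_1=0$. By Proposition \ref{acute} and \eqref{ode}, the quantities $D$, $\alpha_2$ and $\alpha_3$ increase, so that proposition applies all the way. Since $1/q_1\le H\lesssim D$, the depth stays $\lesssim D_0$.

Thus $\alpha_2$ and $\alpha_3$ each increase by at least $cD_0^{-3}$, and their increments add up to $\pi$. We end at the anchor of $m$, because $\zeta_1$ is injective on $\cC_\tau$. But then \eqref{resonance} puts both increments in $\pi\ZZ+O(e^{-D_0/2})$, a contradiction.

Therefore $N_{\rm res}\le\frac12n+O(\log^2n)$, and \eqref{total} gives Theorem \ref{main}(1). \qed

\subsection{Proof of Theorem \ref{main}(2)}
Let $0<t<\frac14$ and $\zeta^0=\frac13(S,S,S)$. By cyclic symmetry $\tau(\zeta^0)=e^{2\pi i/3}$, and all $\beta_j(\zeta^0)=\frac\pi3$. The mirror symmetry of \S\ref{flip} fixes $\zeta^0$, so it preserves the graph $\cC_\tau$ through this point. Hence $s_1=0$ over the median $\alpha_2=\alpha_3$. By \eqref{ode}, the part of this curve with $\alpha_1<S/3$ lies on arm $1$, and its depth increases as $\alpha_1$ decreases.

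By the Schwarz lemma $H\lesssim1$ on the ball of radius $S/10$ about $\zeta^0$. So $D\asymp S/3-\alpha_1$ until the curve leaves this ball. After that $D\gtrsim S$, and $H\lesssim D$ by \eqref{qbound}. Consequently Lemma \ref{deep} applies at all but $O(1)$ of the points of the curve with $\alpha_1=\pi(m+\frac12)<S/3$. There are $n/3+O(1)$ such anchors. By \eqref{qbound} and Gronwall's inequality, their depths are bounded in terms of $n$ alone.

We use the notation of the proof of Lemma \ref{deep}, with $\theta=\pi t$. Choose $t_n$ so small that $\theta\le a^3$ at all these anchors when $t<t_n$. By \eqref{ends} we have $h(-2)<0<h(2)$, so $h$ always has a zero in $(-2,2)$.

At the anchor, $\alpha_2=\alpha_3=\frac\pi2(n-1-m+t)$. When $n-1-m$ is odd we may take $k_2=k_3$, and then $A_0=a$. In that case \eqref{P3} gives
\[
h(\pm1)=\mp\tfrac38a^2\re g+O(H^2a^3).
\]
So $h(-1)>0>h(1)$, and $h$ has three zeros in $(-2,2)$.

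Each zero gives a point of $\cC_\tau$ at which $x_2$ and $x_3$ are real and
\[
\min(|x_2|,|x_3|)=\big||R|-|P|\big|<2 .
\]
As $\sin\alpha_1\ne0$, \eqref{imrel} shows that $x_1$ is real as well. By \eqref{unitary} we obtain a solution of \eqref{mfe}. Different points give different solutions: by \eqref{recover} equal values of $B$ force equal values of $s$, and $s$ is injective on $\cC_\tau$.

The levels on each of the three arms thus carry alternately at least one and at least three solutions. This gives at least $2n-O(1)$ solutions in all. \qed

\subsection{Further remarks}\label{further}
Let $M_n$ be the maximum of $N(\rho,\tau)$ over all tori and all $\rho\in(8\pi(n-1),8\pi n)$. We have shown that
\[
2n-C\le M_n\le2n+C\log^2n .
\]
The constant in the upper bound is not explicit, because Proposition \ref{uniform} is proved by compactness. The logarithms enter through \eqref{qbound}.

\subsubsection{\bf Question.}
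\emph{Is $M_n-2n$ bounded? What is the exact value of $M_n$?}

\end{document}
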